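\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cnj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\dW}{d_{\mathrm{W}}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\lrad}{\stackrel{d}{\longrightarrow}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vL}{\mathbf{L}}
\newcommand{\vK}{\mathbf{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Distributions defined by arbitrary fusion products]{Distributions defined by fusion products of arbitrary irreducible representations}
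\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a central limit theorem for the grading on Feigin--Loktev fusion products of arbitrary irreducible representations of an arbitrary simple Lie algebra, at generic evaluation points. No character formula is known in this generality, and none is used. Let $N$ factors be taken in asymptotically fixed proportions from a finite collection. Then the mean degree is, up to $O(N)$, a convex function of the multiplicities that is homogeneous of degree two, and the variance divided by $N^3$ converges. On the scale $N^{3/2}$, the basic specialization and the central string functions have the same Gaussian limit. This limit is nondegenerate unless the degrees concentrate in a window of width $O(N)$, and we exclude the latter for all sufficiently large multiples of any given highest weights. Gaussian tail bounds hold at all evaluation points, generic or not.
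\end{abstract}

\maketitle

\section{Introduction}

The fusion product of irreducible finite-dimensional representations $V_1,\dots,V_N$ of a complex simple Lie algebra $\g$ is the graded space associated with the filtration
\[
F_k(z)=\mathrm{span}\big\{(x_1\otimes t^{l_1})\cdots(x_b\otimes t^{l_b})\,v \;:\; x_j\in\g,\ l_1+\dots+l_b\le k\big\}
\]
of $V_1\otimes\dots\otimes V_N$. Here $v$ is the product of the highest weight vectors, and the current algebra $\g[t]=\g\otimes\CC[t]$ acts through evaluation at distinct points $z_1,\dots,z_N\in\CC$. The construction is due to Feigin and Loktev \cite{FL}. The Hilbert series of the fusion product is called its basic specialization, and the Hilbert series of its weight spaces are its string functions. After normalization these are probability distributions, and we ask for their shape when $N$ is large.

For $\g=\mathfrak{sl}_2$ the string functions are $q$-supernomials \cite{FF}. Kousidis and Schulte-Geers \cite{KS} used this formula to prove asymptotic normality of the basic specialization and of the central string functions. Fusion powers of the standard representation of $\mathfrak{sl}_r$ had been treated by Bliem and Kousidis \cite{BK} and by Janson \cite{J}. On this evidence it was proposed in \cite{KS} that normal behavior is universal among fusion products.

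All of those proofs start from an explicit character. Such formulas are available for special families, notably Kirillov--Reshetikhin modules \cite{Ke,AK,DK,N}. For general highest weights there is none, already for two factors. The independence of the points conjectured in \cite{FL} has likewise been established only for special families; see the account in \cite{KM}. We show that the limit theorem needs neither a character formula nor independence of the points.

{\itshape Let $V_1,\dots,V_p$ be any nontrivial irreducible representations of any simple Lie algebra. Consider the fusion products $V_1^{\ast L_1}\ast\dots\ast V_p^{\ast L_p}$ at generic points, where $L_1+\dots+L_p=N\to\infty$ and $(L_1,\dots,L_p)/N\to\va$. Then the mean degree is $Q(\va)N^2+o(N^2)$ with $Q(\va)>0$, and the variance is $\sigma^2(\va)N^3+o(N^3)$. The basic specialization and the central string functions, centered and divided by $N^{3/2}$, converge to $\Nor(0,\sigma^2(\va))$. If the highest weights are replaced by any sufficiently large common multiple, then $\sigma^2(\va)>0$.}

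The precise statements are Theorems \ref{thm:basic}, \ref{thm:strings} and \ref{thm:large}. Theorem \ref{thm:finite} adds a Berry--Esseen bound for any $N$ factors, with a constant that is independent of $\g$, and a tail bound that is valid at all points. Two things are not proved here: the limit theorem at special points, and the positivity of $\sigma^2(\va)$ for every choice of small weights. We do show that $\sigma^2(\va)$ can vanish only if the fluctuations drop from order $N^{3/2}$ all the way to order $N$.

The proof rests on a self-similarity of the grading. Split the factors at random into $m$ blocks. We show that the degree in the whole fusion product equals $m$ times the sum of $m$ independent degrees, one from the fusion product of each block, up to an error of mean size $O(mN)$. One inequality comes from letting the points collide in $m$ clusters. The other comes from applying the multiplicity Schwartz--Zippel lemma of Dvir, Kopparty, Saraf and Sudan \cite{DKSS} to a determinant. Colliding points are a familiar device in work on the associativity of fusion products \cite{FL,DF}. Obtaining normality from additivity up to a bounded defect has a precedent in the limit theorem for quasimorphisms \cite{BH}. The positivity proof uses Okounkov's convex bodies \cite{O,KK}.

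Section \ref{sec:dist} contains the probabilistic analysis of the filtration. Section \ref{sec:interp} states its consequences for fusion modules, and Section \ref{sec:large} treats large highest weights.

\section{Distributions defined by fusion filtrations}\label{sec:dist}

Let $I=\{1,\dots,N\}$, and let $V_i$, $i\in I$, be nontrivial irreducible finite-dimensional $\g$-modules with highest weight vectors $v_i$. Let $\ell_i$ be the height of the difference between the highest and the lowest weight of $V_i$. Put $\ell=\sum_i\ell_i$ and fix $H\ge\max_i\ell_i$. We first show that the degree is a Lipschitz function of a random word, then that it is close to a sum of independent variables.

\subsection{Statistical notions}

We write $\tilde X=X-\Exp X$ and $\|X\|_3=(\Exp|X|^3)^{1/3}$. A prime denotes an independent copy. A coupling of two distributions is a realization of both on one probability space. The Wasserstein distance $\dW(X,Y)$ is the infimum of $\Exp|X-Y|$ over all couplings. We put $\Nor(0,0)=\delta_0$. For vectors $\vL$ and $\va$, the random vectors $\Bin(\vL,1/m)$ and $\Poi(\va)$ have independent binomial and Poisson coordinates, and $|\cdot|$ is the sum of the coordinates.

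For centered variables $X,Y$ on one space we have
\begin{align}
&X\le Y+c\quad\Longrightarrow\quad \Exp|X-Y|\le 2c,\label{eq:onesided}\\
&|\var X-\var Y|\le(\Exp|X-Y|)^{1/2}\,(\|X\|_3+\|Y\|_3)^{3/2}.\label{eq:varcomp}
\end{align}
The first holds because $Y+c-X$ is nonnegative with mean $c$. The second is the Cauchy--Schwarz inequality applied to $\Exp|X-Y||X+Y|$.

The letter $C$ denotes constants that may change from line to line. They are absolute until the end of \S\ref{sec:general}, and afterwards depend only on the number $p$ introduced in \S\ref{sec:unrestricted}.

\subsection{Preliminaries}

We use three known results.

\begin{thm}[McDiarmid \cite{M}]\label{thm:mcd}
Let $X$ be a function of independent random variables that changes by at most $c_i$ when the $i$-th of them is changed. Then $\Prob(|\tilde X|\ge y)\le2\exp(-2y^2/\sum c_i^2)$. In particular $\|\tilde X\|_3\le C(\sum c_i^2)^{1/2}$.
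\end{thm}

\begin{thm}[Goldstein \cite{G}]\label{thm:gold}
If $Y$ is a sum of independent centered variables $Y_r$ and $\var Y>0$, then $\dW(Y,\Nor(0,\var Y))\le\sum_r\Exp|Y_r|^3/\var Y$.
\end{thm}

\begin{thm}[{\cite[Lemma 8]{DKSS}}]\label{thm:sz}
Let $P\in\CC[z_1,\dots,z_N]$ be nonzero and let $A\subset\CC$ be finite. The multiplicity of $P$ at a uniformly random point of $A^N$ has expectation at most $\deg P/|A|$.
\end{thm}

\subsubsection{Elementary definitions}

For $J\subset I$ put $V^J=\bigotimes_{i\in J}V_i$ and $v^J=\bigotimes_{i\in J}v_i$. Given $z\in\CC^I$, let $x\otimes t^l$ act on $V^J$ as $\sum_{i\in J}z_i^l\,x^{(i)}$, where $x^{(i)}$ is the action on the $i$-th factor. We write $u(z)$ for the operator defined by $u\in U(\g[t])$. Let $U_{\le k}$ be the part of $U(\g[t])$ of degree at most $k$ in $t$. For $z$ with distinct coordinates put
\[
F^J_k(z)=U_{\le k}(z)\,v^J .
\]
This is a $\g$-submodule of $V^J$. By the Poincar\'e--Birkhoff--Witt theorem it is spanned by the vectors
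\begin{equation}\label{eq:pbw}
(f_1\otimes t^{l_1})\cdots(f_b\otimes t^{l_b})\,v^J,\qquad l_1+\dots+l_b\le k,\quad b\le\sum_{i\in J}\ell_i,
\end{equation}
where the $f_j$ are negative root vectors. The bound on $b$ holds because each $f_j$ lowers the height of the weight.

\begin{lem}\label{lem:sandwich}
For $i\in I$ and $J=I\setminus\{i\}$ one has
\[
F^I_k(z)\subset F^J_k(z)\otimes V_i\subset F^I_{k+\ell_i(N-1)}(z).
\]
\end{lem}

\begin{proof}
We have $F^J_k\otimes V_i=U_{\le k}(v^J\otimes V_i)$. The inclusion $\supset$ is clear. The inclusion $\subset$ follows by induction on the length of a monomial from
\[
((x\otimes t^l)w)\otimes w_i=(x\otimes t^l)(w\otimes w_i)-z_i^l\,w\otimes xw_i .
\]
The first assertion is now immediate. The element $x\otimes\prod_{j\ne i}\frac{t-z_j}{z_i-z_j}$ lies in $U_{\le N-1}$ and acts as $x^{(i)}$. Hence $v^J\otimes V_i\subset F^I_{\ell_i(N-1)}$, which gives the second.
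\end{proof}

By induction, $F^I_k(z)=V^I$ for $k\ge HN^2$. We may therefore define a random degree $D$ and a random weight $W$ by
\begin{equation}\label{eq:DW}
\Prob(D=k,\,W=\mu)=\dim\big(F^I_k(z)/F^I_{k-1}(z)\big)_\mu\big/\dim V^I .
\end{equation}
The weights of a finite-dimensional $\g$-module sum to zero. So $\Exp(W\mid D)=0$, and $D$ and $W$ are uncorrelated.

The functions $z\mapsto\dim F^J_k(z)_\mu$ are lower semicontinuous, and only finitely many are nonconstant. For fixed $J$ they therefore attain their maxima simultaneously on a nonempty Zariski open set, whose points we call \emph{generic} for $J$. We write $(D_J,W_J)$ for the vector \eqref{eq:DW} attached to $V^J$ at a generic point, and $e(J)=\Exp D_J$. Its distribution depends only on the multiset of modules $V_i$, $i\in J$. For $|J|\ge2$ the module $V^J$ is reducible, so $0\ne F^J_0\ne V^J$. Hence $e(J)>0$ and $\var D_J>0$.

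\subsubsection{The probabilistic setup}

Choose an ordered basis $B_i$ of weight vectors in each $V_i$. The words in $B^J=\prod_{i\in J}B_i$ form a basis of $V^J$, which we order lexicographically. For a subspace $E\subset V^J$ let $\init(E)$ be the set of words that occur as the largest word of a nonzero vector in $E$. Then $|\init(E)|=\dim E$, and $\init$ preserves inclusions. For $b\in B^J$ put
\[
d_J(b)=\min\{k: b\in\init(F^J_k(z))\}.
\]

\begin{prp}\label{prp:words}
Let $z$ have distinct coordinates. If $b$ is uniform in $B^I$, then $d_I(b)$ is distributed as $D$. For $J=I\setminus\{i\}$ and every $b\in B^I$,
\[
0\le d_I(b)-d_J(b|_J)\le\ell_i(N-1).
\]
\end{prp}

\begin{proof}
The first claim follows from $|\init(E)|=\dim E$. Two words with the same $i$-th letter compare as their restrictions to $J$ do. Thus $\init(E\otimes V_i)$ contains $\init(E)\times B_i$, and the two sets are equal by counting. Now apply $\init$ to Lemma \ref{lem:sandwich}.
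\end{proof}

In particular, changing one letter changes $d_I$ by at most $HN$.

\begin{cor}\label{cor:conc}
At any distinct points,
\begin{equation}\label{eq:conc}
\Prob(|\tilde D|\ge y)\le2\exp\big(-2y^2/(H^2N^3)\big),\qquad\|\tilde D\|_3\le CHN^{3/2}.
\end{equation}
Moreover, for $J\subset I$ there is a coupling with
\begin{equation}\label{eq:delete}
0\le D_I-D_J\le HN\,|I\setminus J| .
\end{equation}
\end{cor}

\begin{proof}
Theorem \ref{thm:mcd} gives \eqref{eq:conc}. For \eqref{eq:delete} take $z$ generic for all subsets of $I$ and delete letters one at a time.
\end{proof}

\subsection{General asymptotic considerations}\label{sec:general}

A map $\pi\colon I\to\{1,\dots,m\}$ splits $I$ into the blocks $S_r=\pi^{-1}(r)$, some of which may be empty. Put
\[
(D_\pi,W_\pi)=\sum_{r=1}^m(D_{S_r},W_{S_r})\quad\text{with independent summands},\qquad e(\pi)=\Exp D_\pi .
\]
Let $y\in\CC^I$ have distinct coordinates and be generic for every block. Then $(D_\pi,W_\pi)$ is the vector attached, as in \eqref{eq:DW}, to the filtration
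\[
G_k=\sum_{k_1+\dots+k_m=k}F^{S_1}_{k_1}(y)\otimes\dots\otimes F^{S_m}_{k_m}(y)
\]
of $V^I$. We write $x_{r,l}=\sum_{i\in S_r}y_i^l\,x^{(i)}$, so that $x_{r,l}G_k\subset G_{k+l}$. The next two lemmas compare $G$ with the fusion filtration along the curve
\[
z_i(\eps)=\pi(i)+\eps y_i ,
\]
whose coordinates are distinct for small $\eps\neq0$.

\begin{lem}\label{lem:upper}
For every $\pi$ there is a coupling with $W_I=W_\pi$ and
\[
D_I\le mD_\pi+(m-1)\ell .
\]
\end{lem}

\begin{proof}
The polynomial
\[
P_{r,l}(t)=(t-r)^l\prod_{s\ne r}\Big(\frac{t-s}{r-s}\Big)^{l+1}\qquad(1\le s\le m)
\]
has degree $ml+m-1$. As $\eps\to0$, the number $\eps^{-l}P_{r,l}(z_i(\eps))$ tends to $y_i^l$ for $i\in S_r$ and to $0$ otherwise. Hence the operator $\eps^{-l}(x\otimes P_{r,l})(z(\eps))$ tends to $x_{r,l}$.

Fix $k$ and a weight $\mu$. By \eqref{eq:pbw}, applied in each block, $(G_k)_\mu$ has a basis of vectors $(f_1)_{r_1,l_1}\cdots(f_b)_{r_b,l_b}v^I$ with $\sum l_j\le k$ and $b\le\ell$. Replace each factor by the operator that approximates it. The resulting vectors have weight $\mu$ and lie in $F^I_{mk+(m-1)\ell}(z(\eps))$, and they are linearly independent for small $\eps$. The generic dimension is at least the dimension at $z(\eps)$. So at a generic point
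\[
\dim\big(F^I_{mk+(m-1)\ell}\big)_\mu\ge\dim(G_k)_\mu .
\]
This says that, given the weight $\mu$, the variable $D_I$ is stochastically smaller than $mD_\pi+(m-1)\ell$. Couple the two by their quantiles, separately for each $\mu$.
\end{proof}

\begin{lem}\label{lem:lower}
If $\pi$ is uniformly random in $\{1,\dots,m\}^I$, then $e(I)\ge m\,\Exp\,e(\pi)$.
\end{lem}

\begin{proof}
Let $n=\dim V^I$ and let $z^0$ be generic for $I$. Choose homogeneous $u_1,\dots,u_n\in U(\g[t])$ such that, for each $k$, the vectors $u_j(z^0)v^I$ with $\deg u_j\le k$ form a basis of $F_k^I(z^0)$. Then
\[
P(z)=\det\big(u_1(z)v^I,\dots,u_n(z)v^I\big)
\]
is a nonzero homogeneous polynomial of degree $\sum_j\deg u_j=n\,e(I)$.

Fix $\pi$, and regard it as a point of $\CC^I$. At $z(\eps)$ the element $x\otimes t^k$ acts as
\[
\sum_{r=1}^m\sum_{l=0}^k\binom kl r^{k-l}\eps^l\,x_{r,l}.
\]
This operator preserves the space $\sum_k\eps^kG_k\otimes\CC[\eps]$, which contains $v^I$. So every column $u_j(z(\eps))v^I$ lies in that space. Write the columns in a basis adapted to the filtration $G$. The row of a basis vector of degree $k$ is then divisible by $\eps^k$, and $P(\pi+\eps y)$ is divisible by $\eps^{n\,e(\pi)}$. This holds for a dense set of directions $y$. Hence $P$ has multiplicity at least $n\,e(\pi)$ at $\pi$. Theorem \ref{thm:sz} with $A=\{1,\dots,m\}$ finishes the proof.
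\end{proof}

A given pair $\{i,j\}$ is a block with probability $m^{-1}(1-1/m)^{N-2}$. Letting $m\to\infty$ in Lemma \ref{lem:lower} we obtain
\begin{equation}\label{eq:pairs}
e(I)\ge\sum_{i<j}e(\{i,j\}).
\end{equation}

Lemma \ref{lem:upper} is a pointwise inequality, and Lemma \ref{lem:lower} shows that it loses little on average. Together they give the self-similarity announced in the introduction.

\begin{thm}\label{thm:blocks}
For uniformly random $\pi$,
\begin{equation}\label{eq:means}
m\,\Exp\,e(\pi)\le e(I)\le m\,\Exp\,e(\pi)+mHN .
\end{equation}
There are numbers $\Delta(\pi)\ge0$ with $\Exp\,\Delta(\pi)\le mHN$ and, for each $\pi$, a coupling with $W_I=W_\pi$ and
\[
\Exp\,|\tilde D_I-m\tilde D_\pi|\le2\Delta(\pi).
\]
\end{thm}

\begin{proof}
Put $\Delta(\pi)=m\,e(\pi)+(m-1)\ell-e(I)$. Lemma \ref{lem:upper} says that $\tilde D_I\le m\tilde D_\pi+\Delta(\pi)$, so $\Delta(\pi)\ge0$. Lemma \ref{lem:lower} says that $\Exp\,\Delta(\pi)\le(m-1)\ell$. Now use \eqref{eq:onesided}.
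\end{proof}

\begin{lem}\label{lem:approx}
Let $N\ge2$ and $m=\lceil N^{1/4}\rceil$. There are a map $\pi$ and a coupling with $W_I=W_\pi$ such that
\[
X=\frac{\tilde D_I}{HN^{3/2}},\qquad Y_r=\frac{m\tilde D_{S_r}}{HN^{3/2}},\qquad Y=\sum_rY_r
\]
satisfy $\Exp|X-Y|\le CN^{-1/4}$ and
\[
|\var X-\var Y|+\sum_r\Exp|Y_r|^3+\sum_r(|S_r|/N)^{3/2}\le CN^{-1/8}.
\]
\end{lem}

\begin{proof}
For random $\pi$ each $|S_r|$ is binomial with mean $N/m\ge1$. By Markov's inequality there is a $\pi$ with
\[
\Delta(\pi)\le3mHN,\qquad\sum_r|S_r|^{9/2}\le Cm(N/m)^{9/2}.
\]
Theorem \ref{thm:blocks} gives the bound on $\Exp|X-Y|$. By H\"older's inequality, $\sum_r|S_r|^\gamma\le Cm(N/m)^\gamma$ also for $\gamma=3$ and $\gamma=3/2$. Together with \eqref{eq:conc}, this shows that both sums over $r$ in the statement are at most $Cm^{-1/2}$.

By Proposition \ref{prp:words}, $D_\pi$ is a function of independent letters, and a letter in $S_r$ changes it by at most $H|S_r|$. Theorem \ref{thm:mcd} therefore gives $\|Y\|_3\le C$. Since also $\|X\|_3\le C$, the bound on the variances follows from \eqref{eq:varcomp}.
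\end{proof}

\begin{cor}\label{cor:be}
Let $N\ge2$ and $s^2=\var D_I/(H^2N^3)$. Then
\[
\dW\big(\tilde D_I/\sqrt{\var D_I},\ \Nor(0,1)\big)\le C\,s^{-3}N^{-1/8}.
\]
\end{cor}

\begin{proof}
Use the notation of Lemma \ref{lem:approx}, and note that $s^2=\var X\le C$. If $\var Y<s^2/2$, then $s^2\le CN^{-1/8}$, and the claim holds because the left-hand side is at most $2$. Otherwise pass from $X/s$ to $Y/s$, then to $\Nor(0,\var Y/s^2)$ by Theorem \ref{thm:gold}, and then to $\Nor(0,1)$. The three steps cost at most $CN^{-1/4}/s$, $CN^{-1/8}/s^3$ and $CN^{-1/8}/s^2$.
\end{proof}

\subsection{Unrestricted weights}\label{sec:unrestricted}

From now on we fix modules $V_1,\dots,V_p$ with $\ell_i\le H$. For $\vL\in\mathbf Z_+^p$ let $(D_\vL,W_\vL)$ belong to the generic fusion product of $L_i$ copies of each $V_i$. Put $e(\vL)=\Exp D_\vL$ and $\bar e(\va)=\Exp\,e(\Poi(\va))$. Recall that $0\le D_\vL\le H|\vL|^2$.

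\begin{prp}\label{prp:mean}
There is a continuous convex function $Q$ on $\mathbf R_+^p$, homogeneous of degree two and positive away from $0$, such that
\[
|e(\vL)-Q(\vL)|\le CH|\vL|\qquad\text{for all }\vL .
\]
For all $\tau>0$ it satisfies
\begin{equation}\label{eq:Qbounds}
\tau^{-2}\,\bar e(\tau\va)\le Q(\va)\le\tau^{-2}\,\bar e(\tau\va)+H|\va|/\tau .
\end{equation}
\end{prp}

\begin{proof}
Inequality \eqref{eq:means} reads
\begin{equation}\label{eq:thin}
0\le e(\vL)-m^2\,\Exp\,e(\Bin(\vL,1/m))\le mH|\vL| .
\end{equation}
Let $\vL^N/N\to\va$ and take $m=\lfloor N/\tau\rfloor$. Then $\Bin(\vL^N,1/m)$ converges to $\Poi(\tau\va)$ with all moments. So every limit point of $e(\vL^N)/N^2$ lies between the two bounds in \eqref{eq:Qbounds}. Since $\tau$ is arbitrary, the limit $Q(\va)$ exists and satisfies \eqref{eq:Qbounds}. It is the locally uniform limit of $\tau^{-2}\bar e(\tau\va)$, hence continuous and homogeneous. It is positive for $\va\ne0$ by \eqref{eq:pairs}.

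Lemma \ref{lem:upper} with two blocks gives $Q(\va+\vb)\le2Q(\va)+2Q(\vb)$. By homogeneity $Q$ is midpoint convex, hence convex. The same lemma with $m$ equal blocks gives $e(m\vL)\le m^2e(\vL)+m^2H|\vL|$, and so
\begin{equation}\label{eq:Qupper}
Q(\vL)\le e(\vL)+H|\vL| .
\end{equation}

For the opposite estimate we may discard the modules with $L_i=0$. Let $A$ be an affine function with $A\le Q$ and $A(\vL/2)=Q(\vL/2)$. By \eqref{eq:Qupper},
\[
R(\vK)=e(\vK)+H|\vK|-A(\vK)\ge0\qquad(\vK\in\mathbf Z_+^p).
\]
By \eqref{eq:Qbounds} with $\tau=1$ we have $\Exp R(\Poi(\vL/2))\le H|\vL|/2$. Furthermore
\[
\frac{\Prob(\Bin(n,1/2)=k)}{\Prob(\Poi(n/2)=k)}=\frac{\Prob(\Poi(n/2)=n-k)}{\Prob(\Poi(n)=n)},
\]
and by Stirling's formula this is bounded by an absolute constant. Hence $\Exp R(\Bin(\vL,1/2))\le CH|\vL|$, which gives
\[
\Exp\,e(\Bin(\vL,1/2))\le Q(\vL)/4+CH|\vL| .
\]
Insert this into \eqref{eq:thin} with $m=2$.
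\end{proof}

With the mean known up to a linear error, we can replace random blocks by equal ones.

\begin{lem}\label{lem:self}
Let $m\ge2$ and $\vK=\lfloor\vL/m\rfloor$, taken coordinatewise. There is a coupling of $D_\vL$ with independent copies $D^{(1)}_\vK,\dots,D^{(m)}_\vK$ of $D_\vK$ such that
\begin{equation}\label{eq:self}
\tilde D_\vL\le m\sum_{r=1}^m\tilde D_\vK^{(r)}+CmH|\vL| .
\end{equation}
Consequently
\begin{equation}\label{eq:selfvar}
|\var D_\vL-m^3\var D_\vK|\le C\sqrt m\,H^2|\vL|^{11/4}.
\end{equation}
\end{lem}

\begin{proof}
Delete at most $pm$ factors by \eqref{eq:delete}, and apply Lemma \ref{lem:upper} to $m\vK$. This gives \eqref{eq:self} for the uncentered variables. By \eqref{eq:delete} and Proposition \ref{prp:mean}, $|e(\vL)-m^2e(\vK)|\le CmH|\vL|$, so we may center. By Theorem \ref{thm:mcd}, both $\tilde D_\vL$ and $m\sum_r\tilde D^{(r)}_\vK$ have $\|\cdot\|_3\le CH|\vL|^{3/2}$. Now \eqref{eq:selfvar} follows from \eqref{eq:onesided} and \eqref{eq:varcomp}.
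\end{proof}

In the rest of this section $\va\in\mathbf R_+^p$ satisfies $|\va|=1$. All limits refer to sequences with $N=|\vL|\to\infty$ and $\vL/N\to\va$.

\begin{prp}\label{prp:var}
The limit $\sigma^2(\va)=\lim\var D_\vL/N^3$ exists and depends only on $\va$. For all $\tau\ge1$,
\begin{equation}\label{eq:sigmabounds}
\big|\sigma^2(\va)-\tau^{-3}\var D_{\lfloor\tau\va\rfloor}\big|\le CH^2\tau^{-1/4}.
\end{equation}
\end{prp}

\begin{proof}
Fix $\tau\ge1$ and $M=\lceil\tau\rceil+1$. For large $N$ choose $j\ge0$ with $N/(2^j\tau)\in[M,2M)$, and let $m$ be the integer part of this number. Then $\tau\le N/(2^jm)\le\tau+1$. Apply \eqref{eq:selfvar} once with $m$ and then $j$ times with $2$, and sum the geometric series of errors. With $\vK=\lfloor\vL/(2^jm)\rfloor$ we obtain
\[
\big|N^{-3}\var D_\vL-(2^jm/N)^3\var D_\vK\big|\le CH^2\big(\sqrt M\,N^{-1/4}+\tau^{-1/4}\big).
\]
For large $N$, each coordinate of $\vK$ is within $3$ of the corresponding coordinate of $\lfloor\tau\va\rfloor$. By Corollary \ref{cor:conc} the two variances then differ by at most $CH^2\tau^{5/2}$. Also $(2^jm/N)^3=\tau^{-3}(1+O(1/\tau))$. So every limit point of $\var D_\vL/N^3$, along any sequence, lies within $CH^2\tau^{-1/4}$ of $\tau^{-3}\var D_{\lfloor\tau\va\rfloor}$. Let $\tau\to\infty$.
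\end{proof}

Let $\Sigma=\sum_ia_i\Sigma_i$, where $\Sigma_i$ is the covariance matrix of a random weight of $V_i$. It is nondegenerate because $\g$ is simple.

\begin{thm}\label{thm:joint}
We have
\[
\big(\tilde D_\vL/N^{3/2},\ W_\vL/N^{1/2}\big)\lrad\big(\Nor(0,\sigma^2(\va)),\ \Nor(0,\Sigma)\big)
\]
with independent components.
\end{thm}

\begin{proof}
Fix $c\in\mathbf R$ and an element $h$ of the real Cartan subalgebra. In the coupling of Lemma \ref{lem:approx}, the variable $cHX+W_\vL(h)/\sqrt N$ differs by $o(1)$ in mean from
\[
\sum_r\big(cHY_r+W_{S_r}(h)/\sqrt N\big).
\]
The summands are independent and centered. Since $W_{S_r}(h)$ is a sum of $|S_r|$ independent bounded centered variables, their third absolute moments add up to $O(N^{-1/8})$. Degree and weight are uncorrelated, so the variance of the sum tends to $c^2\sigma^2(\va)+\Sigma(h,h)$. Lyapunov's theorem and the Cram\'er--Wold device give the claim.
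\end{proof}

The limit can be degenerate only for a drastic reason.

\begin{prp}\label{prp:dich}
If $\sigma^2(\va)=0$, then for all $\tau\ge1$ and $y>0$
\[
\Prob\big(|D_{\lfloor\tau\va\rfloor}-D'_{\lfloor\tau\va\rfloor}|>yH\tau\big)\le C/y .
\]
\end{prp}

\begin{proof}
Put $T_j=-\tilde D_{\lfloor2^j\tau\va\rfloor}/(2^j\tau H)$. By \eqref{eq:self} there is a constant $C_0>0$, depending only on $p$, and a coupling with
\begin{equation}\label{eq:double}
T_{j+1}\ge T_j+T_j'-C_0 .
\end{equation}
For $\theta>0$ let $\chi_j(\theta)=\Exp e^{i\theta T_j}$ and
\[
\psi_j(\theta)=1-|\chi_j(\theta)|^2=\Exp\big(1-\cos\theta(T_j-T_j')\big).
\]
Then $\psi_j(\theta/4)\ge\psi_j(\theta)/16$ and $\psi_j(\theta)\le\theta^2\var T_j$. By \eqref{eq:double} and \eqref{eq:onesided} we have $|\chi_{j+1}-\chi_j^2|\le2C_0\theta$. Hence $|\chi_{j+3}-\chi_j^8|\le14C_0\theta$ and $\psi_{j+3}\ge1-(1-\psi_j)^8-28C_0\theta$. It follows that, for $\eta>0$,
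\begin{equation}\label{eq:step}
\psi_j(\theta)\ge\eta\quad\Longrightarrow\quad\psi_{j+3}(\theta/4)\ge\frac\eta2\Big(1-4\eta-\frac{4C_0\theta}\eta\Big).
\end{equation}

Suppose that some $\theta$ satisfies $\psi_0(\theta)\ge\eta_0:=64C_0\theta$ and $\eta_0\le1/32$. Define $\eta_{n+1}=\frac12\eta_n(1-2^{-n-2})$, so that $2^{-n-1}\eta_0\le\eta_n\le2^{-n}\eta_0$. Both $4\eta_n$ and $4C_0\cdot4^{-n}\theta/\eta_n$ are at most $2^{-n-3}$. By \eqref{eq:step} and induction, $\psi_{3n}(4^{-n}\theta)\ge\eta_n$. Thus $\var T_{3n}\ge8^n\eta_0/(2\theta^2)$, and
\[
\sigma^2(\va)=\lim_nH^2\,\var T_{3n}/(8^n\tau)>0 .
\]

If $\sigma^2(\va)=0$, there is no such $\theta$. As $\psi_0\le1$, this gives $\psi_0(\theta)\le2048\,C_0\theta$ for all $\theta>0$. The claim follows from the standard inequality $\Prob(|T_0-T_0'|\ge2/\theta)\le\frac2\theta\int_0^\theta\psi_0$.
\end{proof}

\subsection{The central restricted case}

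The weights of the tensor product lie in one coset of the root lattice. Let $\nu_N$ be the smallest dominant weight of that coset; it is zero or minuscule. We call it the \emph{central} weight.

\begin{thm}\label{thm:cond}
Let $\mu_N$ lie in the coset of $\nu_N$, with $\mu_N=o(\sqrt N)$. Conditionally on $W_\vL=\mu_N$,
\[
\big(D_\vL-e(\vL)\big)/N^{3/2}\lrad\Nor(0,\sigma^2(\va)).
\]
\end{thm}

\begin{proof}
In a finite-dimensional $\g$-module, the multiplicities of dominant weights do not increase along the dominance order. This follows from $\mathfrak{sl}_2$-theory, since covering relations are given by positive roots \cite{St}. Applied to $F_k/F_{k-1}$, and combined with Weyl group invariance, it gives
\begin{equation}\label{eq:dom}
\Prob(D_\vL=k,\,W_\vL=\mu)\le\Prob(D_\vL=k,\,W_\vL=\nu_N)\qquad\text{for all }k,\mu .
\end{equation}

The differences of weights of each $V_i$ generate the root lattice. Apply the local limit theorem for lattice random walks \cite[\S7]{Sp} to the copies of one $V_i$ with $a_i>0$, and convolve with the remaining summands of $W_\vL$. With $\rho$ the rank of $\g$ and a constant $c>0$, this gives, uniformly over the coset,
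\[
N^{\rho/2}\,\Prob(W_\vL=\mu)=c\,\exp\big(-\Sigma^{-1}(\mu,\mu)/2N\big)+o(1).
\]
So for $\delta>0$ there is an $\eps>0$ such that, for large $N$, all $\mu$ in the coset with $\|\mu\|\le\eps\sqrt N$ satisfy $\Prob(W_\vL=\mu)\ge(1-\delta)\Prob(W_\vL=\nu_N)$. For these $\mu$, \eqref{eq:dom} yields
\[
\Prob(D_\vL=k\mid W_\vL=\nu_N)\ge(1-\delta)\,\Prob(D_\vL=k\mid W_\vL=\mu).
\]
The two conditional laws are therefore within $\delta$ in total variation. Hence the law of $D_\vL$ given $W_\vL=\mu_N$ is within $2\delta$ of its law given $\|W_\vL\|\le\eps\sqrt N$. After normalization the latter converges to $\Nor(0,\sigma^2(\va))$, by the independence in Theorem \ref{thm:joint}. Let $\delta\to0$.
\end{proof}

\section{Interpretation in terms of fusion modules}\label{sec:interp}

\subsection{Fusion modules}

The fusion module $V_1\ast\dots\ast V_N=\bigoplus_kF_k(z)/F_{k-1}(z)$ has the graded character
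\[
\sum_{k,\mu}\dim(F_k/F_{k-1})_\mu\,q^ke^\mu=\dim V^I\cdot\Exp\big(q^De^W\big).
\]
So $D$ has the distribution given by the basic specialization, and $D$ conditioned on $W=\mu$ has the distribution given by the string function of weight $\mu$. Our first result places no restriction on how the factors vary.

\begin{thm}\label{thm:finite}
Let $\g$ be simple, and let $V_1,\dots,V_N$, $N\ge2$, be nontrivial irreducible modules. Suppose that in each of them the highest and lowest weights differ by height at most $H$. At any distinct points, the basic specialization of $V_1\ast\dots\ast V_N$ satisfies
\[
\Prob\big(|D-\Exp D|\ge yHN^{3/2}\big)\le2e^{-2y^2}\qquad(y>0).
\]
At generic points, with an absolute constant $C$,
\[
\dW\Big(\frac{D-\Exp D}{\sqrt{\var D}},\ \Nor(0,1)\Big)\le C\Big(\frac{H^2N^3}{\var D}\Big)^{3/2}N^{-1/8}.
\]
\end{thm}

\begin{proof}
These are Corollaries \ref{cor:conc} and \ref{cor:be}.
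\end{proof}

\begin{thm}\label{thm:basic}
Let $V_1,\dots,V_p$ be nontrivial irreducible modules of a simple Lie algebra. Consider $V_1^{\ast L_1}\ast\dots\ast V_p^{\ast L_p}$ at generic points, with $N=|\vL|\to\infty$ and $\vL/N\to\va$. Its basic specialization satisfies
\[
\Exp D=Q(\vL)+O(N),\qquad\frac{\var D}{N^3}\to\sigma^2(\va),\qquad\frac{D-Q(\vL)}{N^{3/2}}\lrad\Nor(0,\sigma^2(\va)).
\]
Here $Q$ is convex and homogeneous of degree two, and $Q(\va)>0$. If $\sigma^2(\va)=0$, then along $\vL=\lfloor\tau\va\rfloor$, $\tau\to\infty$, the variables $(D-\mathrm{median}\,D)/N$ form a tight family.
\end{thm}

\begin{proof}
Combine Propositions \ref{prp:mean} and \ref{prp:var} with Theorem \ref{thm:joint}. The last assertion follows from Proposition \ref{prp:dich}, because $\Prob(|D-\mathrm{median}\,D|>y)\le2\,\Prob(|D-D'|>y)$.
\end{proof}

\begin{thm}\label{thm:strings}
In the situation of Theorem \ref{thm:basic}, consider the string functions of the central weights, or of any weights $\mu_N=o(\sqrt N)$ of the modules. Centered at $Q(\vL)$ and divided by $N^{3/2}$, their distributions converge to the same law $\Nor(0,\sigma^2(\va))$.
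\end{thm}

\begin{proof}
This is Theorem \ref{thm:cond} together with Proposition \ref{prp:mean}.
\end{proof}

By \eqref{eq:Qbounds} and \eqref{eq:sigmabounds}, the constants $Q(\va)$ and $\sigma^2(\va)$ can be computed to any accuracy from finitely many fusion products.

\subsection{Comparison with known cases}

Whenever the graded character is independent of the points, the word generic may be dropped from these theorems. This is so for $\mathfrak{sl}_2$ \cite{FF} and for symmetric powers of the standard representation of $\mathfrak{sl}_r$ \cite{Ke}.

For the fusion powers of $\CC^r$, Bliem and Kousidis \cite{BK} found
\[
\Exp D=\frac{r-1}{4r}N(N-1),\qquad\var D=\frac{r^2-1}{72r^2}N(N-1)(2N+5).
\]
Thus $Q(1)=(r-1)/(4r)$ and $\sigma^2(1)=(r^2-1)/(36r^2)$. In this example Lemma \ref{lem:lower} is an equality, and the linear error term in Proposition \ref{prp:mean} cannot be improved. The tail bound in Theorem \ref{thm:finite} is on the correct scale.

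For $\mathfrak{sl}_2$ the grading in \cite{KS} is normalized differently. If the weight lies $a$ simple roots below the highest weight, the exponent of $q$ there is $Na-D$. The asymptotic normality proved in \cite{KS} is therefore a linear image of Theorem \ref{thm:joint} for the basic specialization, and a reflection of Theorem \ref{thm:cond} for the central string function.

\section{Fusion of representations with large highest weights}\label{sec:large}

We now show that the Gaussian limit is nondegenerate along every ray of highest weights, apart from finitely many points of the ray. Write $V(\lambda)$ for the irreducible module of highest weight $\lambda$.

\begin{thm}\label{thm:large}
Let $\lambda_1,\dots,\lambda_p$ be nonzero dominant integral weights of a simple Lie algebra, and let $\va\in\mathbf R^p_+$ with $|\va|=1$. For all sufficiently large integers $\kappa$, the modules $V(\kappa\lambda_1),\dots,V(\kappa\lambda_p)$ have $\sigma^2(\va)>0$.
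\end{thm}

A superscript $(\kappa)$ will indicate that all highest weights are multiplied by $\kappa$. We can take $H^{(\kappa)}=\kappa H$, and the constants $C$ and $C_0$ do not depend on $\kappa$.

Point masses count as log-concave laws. Log-concavity is preserved by linear maps, by convolution and by exponential tilting. A log-concave real variable $X$ with standard deviation $\varsigma>0$ satisfies \cite[\S5]{LV}
\begin{equation}\label{eq:lc}
\text{its density is at most }1/\varsigma,\qquad\Prob(|\tilde X|>y\varsigma)\le e^{1-y}.
\end{equation}

\begin{lem}\label{lem:okounkov}
Fix the highest weights of $N$ factors. As $\kappa\to\infty$, the uniformly bounded variables $D_I^{(\kappa)}/\kappa$ converge in distribution to a log-concave law whose support contains $0$. For $N\ge2$ this law has positive mean.
\end{lem}

\begin{proof}
We follow Okounkov's method \cite{O}. Choose $z$ generic for all $\kappa$ at once. Take variables $\xi_{\alpha,l}$ for the positive roots $\alpha$ and $0\le l<N$, and give $\xi_{\alpha,l}$ the degree $l$. Put
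\[
w_\kappa(\xi)=\exp\Big(\sum\xi_{\alpha,l}\,(f_\alpha\otimes t^l)(z)\Big)\,v^{(\kappa)},
\]
where $f_\alpha$ is a root vector for $-\alpha$ and $v^{(\kappa)}$ is the product of the highest weight vectors. This is a polynomial in $\xi$ of ordinary degree at most $\kappa\ell$. Let $A_\kappa\subset\CC[\xi]$ be the span of its coordinates. The embeddings $V(\kappa\lambda)\subset V(\lambda)^{\otimes\kappa}$ send $w_\kappa$ to $w_1^{\otimes\kappa}$. Hence $A_\kappa$ is spanned by the products of $\kappa$ elements of $A_1$.

The coefficients of $w_\kappa$ are the symmetrized products of the $f_\alpha\otimes t^l$, $l<N$, applied to $v^{(\kappa)}$. Modulo $\prod_i(t-z_i)$, every power $t^l$ with $l\ge N$ is a combination of lower powers. So the coefficients of the monomials of degree at most $k$ span $F_k(z)$. It follows that $A_\kappa$ is isomorphic to the dual of the tensor product. Under this isomorphism, the annihilator of $F_k(z)$ consists of the polynomials all of whose monomials have degree greater than $k$.

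Order the monomials by degree and then lexicographically. Let $\Gamma_\kappa$ be the set of exponents of the smallest monomials of the nonzero elements of $A_\kappa$. By the preceding paragraph, $D_I^{(\kappa)}$ is distributed as the degree of a uniform element of $\Gamma_\kappa$. Moreover $\Gamma_\kappa+\Gamma_{\kappa'}\subset\Gamma_{\kappa+\kappa'}$, the sets $\Gamma_\kappa/\kappa$ are uniformly bounded, and $0\in\Gamma_1$.

For any family of finite sets of lattice points with these three properties, the closure of $\bigcup_\kappa\Gamma_\kappa/\kappa$ is a convex body, and the uniform distributions on $\Gamma_\kappa/\kappa$ converge to the uniform distribution on it \cite[Part I]{KK}. The degree is a linear function, so its limit law is log-concave. It is nonnegative on the body and vanishes at $0$. For $N\ge2$ it is positive at some point of $\Gamma_1$, since $F_0\ne V^I$.
\end{proof}

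\begin{proof}[Proof of Theorem \ref{thm:large}]
Suppose that $\sigma^2(\va)=0$ for infinitely many $\kappa$. Let $\vL_j=\lfloor2^j\va\rfloor$, and let $T_j$ be the limit in distribution of $-\tilde D^{(\kappa)}_{\vL_j}/(2^j\kappa H)$ as $\kappa\to\infty$. By Lemma \ref{lem:okounkov}, $T_j$ is bounded, centered and log-concave. It has three further properties.

\begin{enumerate}
\item $T_{j+1}$ is stochastically larger than $T_j+T'_j-C_0$. This is the limit of \eqref{eq:double}.
\item $\var T_j\le B^2$ for some $B>0$ and all $j$. Indeed, Proposition \ref{prp:dich} with $\tau=2^j$ gives $\Prob(|T_j-T_j'|\le2C)\ge1/2$ in the limit. The density bound in \eqref{eq:lc} then bounds the standard deviation of $T_j-T_j'$.
\item The maximum of the support of $T_j$ tends to infinity. By Lemma \ref{lem:okounkov} it equals $\lim_\kappa e^{(\kappa)}(\vL_j)/(2^j\kappa H)$. By \eqref{eq:pairs} and the case $N=2$ of that lemma, this grows at least like a positive multiple of $2^j$.
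\end{enumerate}

For $\beta\ge0$ put $\varphi_j(\beta)=\log\Exp e^{\beta T_j}-C_0\beta$. By (1) we have $\varphi_{j+1}\ge2\varphi_j$. Define
\[
\beta_*=\sup\{\beta\ge0:\varphi_j(\beta)\le0\text{ for all }j\}.
\]
By (3), $\beta_*$ is finite, and by continuity $\varphi_j(\beta_*)\le0$ for all $j$. For $\beta>\beta_*$ some $\varphi_j(\beta)$ is positive, and therefore
\begin{equation}\label{eq:blowup}
\varphi_j(\beta)\to\infty\qquad(j\to\infty).
\end{equation}

Let $T_j^*$ have the law of $T_j$ tilted by $e^{\beta_*T_j}$. It is log-concave. By (2), Chebyshev's inequality and $\varphi_j(\beta_*)\le0$,
\[
\Prob(|T_j^*|\le2B)\ge\tfrac34\,e^{-(2B+C_0)\beta_*}.
\]
The right-hand side does not depend on $j$. The density bound in \eqref{eq:lc} thus bounds the standard deviations of the $T_j^*$, and Chebyshev's inequality then bounds their means. By the tail bound in \eqref{eq:lc} there is a $\delta>0$ with $\sup_j\Exp e^{\delta T_j^*}<\infty$. Hence
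\[
\varphi_j(\beta_*+\delta)=\varphi_j(\beta_*)+\log\Exp e^{\delta T_j^*}-C_0\delta
\]
is bounded above. This contradicts \eqref{eq:blowup}.
\end{proof}

Large weights entered only through log-concavity, which Lemma \ref{lem:okounkov} supplies in the limit $\kappa\to\infty$. At the other extreme, the variance is positive for the standard representation of $\mathfrak{sl}_r$. We expect that there are no exceptions in between.

\begin{cnj}
For all nontrivial irreducible modules $V_1,\dots,V_p$ of a simple Lie algebra and all $\va$, one has $\sigma^2(\va)>0$.
\end{cnj}

By Theorem \ref{thm:basic}, it would suffice to show that the degrees do not concentrate in a window of width $O(N)$.

\end{document}
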